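\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\title{Binomial Residues and Bounded Chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ScS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\nsupp}{nsupp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Cattani, Dickenstein and Sturmfels proved that the rational solutions of an
$A$-hypergeometric system of Lawrence type, modulo the unstable ones, are
spanned by binomial residues, and that the dimension of this quotient is
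given by the Euler characteristic of a matroid complex. We give a short
elementary proof. The bounded chambers of an affine hyperplane arrangement
index coordinates on the quotient, its vertices index the residues, and the
matrix relating the two is triangular.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=(a_1,\dots,a_n)$ be a matrix whose columns are non-zero and span
$\Z^d$, and let $\beta\in\Z_{>0}^n$ and $\gamma\in\Z^d$. Put
$f_i=x_i+y_it^{a_i}$ for $t\in(\C^*)^d$. A set $I\subseteq\{1,\dots,n\}$ is
called \emph{independent}, or a \emph{basis}, if the vectors $a_i$, $i\in I$,
have that property in $\R^d$. The \emph{binomial residue} of a basis $I$ is
\begin{equation}\label{residue}
R_I(x,y)\ :=\ \frac{1}{(2\pi\ii)^d}\int_{\Gamma_I}\Phi\,\frac{dt}{t},
\qquad
\Phi\ :=\ \frac{t^\gamma}{f_1^{\beta_1}\cdots f_n^{\beta_n}}.
\end{equation}
Here $\frac{dt}{t}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}$, and
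$\Gamma_I$ is the cycle $\{|f_i|=\varepsilon_i,\ i\in I\}$, with small
$\varepsilon_i>0$, oriented by $\bigwedge_{i\in I}d\arg f_i$. The point
$(x,y)\in(\C^*)^{2n}$ is assumed \emph{generic}: no $f_j$ with $j\notin I$
vanishes at a common zero of the $f_i$, $i\in I$. These are the integrals
of \cite[\S 3]{cds}. They are rational functions
(Lemma~\ref{rational}) killed by the operators
\begin{equation}\label{system}
\begin{aligned}
&\partial_x^u\partial_y^v-\partial_x^v\partial_y^u
 &&\quad(u,v\in\N^n,\ Mu=Mv),\\
&x_i\partial_{x_i}+y_i\partial_{y_i}+\beta_i
 &&\quad(1\le i\le n),\\
&\textstyle\sum_{i} a_{ji}\,y_i\partial_{y_i}+\gamma_j
 &&\quad(1\le j\le d).
\end{aligned}
\end{equation}
This is the hypergeometric system \cite{gkz,sst} of degree
$(-\beta,-\gamma)$ for the \emph{Lawrence matrix}
$$
A\ =\ \begin{pmatrix} I_n& I_n\\ 0& M\end{pmatrix}.
$$

The combinatorial invariant in the theorem is the Euler characteristic
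$$
\chi(A)\ =\ \chi(M)\ :=\ \sum_{I\ \mathrm{independent}}(-1)^{|I|},
$$
where the empty set is included. We keep the standing hypothesis
$\chi(A)\ne0$ of \cite{cds}. It implies that every $a_i$ occurs in some
linear relation among the columns of $M$, since otherwise adding or removing
$i$ would pair off the terms of the sum. A suitable integer combination of
these relations gives a vector
\begin{equation}\label{nocoloop}
\ell^*\in\Z^n\quad\text{with}\quad M\ell^*=0\quad\text{and}\quad
|\ell^*_i|\ge\beta_i\ \text{ for all } i.
\end{equation}

A rational function is \emph{stable} if none of its derivatives
$\partial_x^u\partial_y^v$ vanishes identically, and \emph{unstable}
otherwise. Let $R(\beta,\gamma)$ be the space of rational solutions of
(\ref{system}), let $U(\beta,\gamma)$ be the subspace of unstable ones, and
let $\ScS(\beta,\gamma)=R(\beta,\gamma)/U(\beta,\gamma)$. Our purpose is to
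give a simple proof of the following result.

\begin{theorem}[{Cattani, Dickenstein and Sturmfels
\cite[Theorem 1.1]{cds}}]\label{main}
For all $\beta\in\Z_{>0}^n$ and $\gamma\in\Z^d$, the binomial residues $R_I$
span $\ScS(\beta,\gamma)$, and $\dim\ScS(\beta,\gamma)=|\chi(A)|$.
\end{theorem}

The standing hypothesis is needed: for $n=d=a_1=\gamma=1$ and $\beta=2$ we
have $\chi(A)=0$, yet $1/(x_1y_1)$ is a stable solution.

The first example of \cite{cds} shows how our proof works. Take $d=1$,
$M=(1,1,1)$, $\beta=(1,1,1)$ and $\gamma=3$, and suppose that
$|x_1/y_1|<|x_2/y_2|<|x_3/y_3|$. The poles of $\Phi$ cut the line with
coordinate $\log|t|$ into four intervals. Let $T_0,\dots,T_3$ be the mean
values of $\Phi$ on circles $|t|=\mathrm{const}$ over these intervals. The
unbounded intervals give the unstable functions $T_0=0$ and
$T_3=1/(y_1y_2y_3)$. The bounded ones give a basis $T_1,T_2$ of
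$\ScS(\beta,\gamma)$. By Cauchy's theorem $R_i=T_i-T_{i-1}$, so $R_1,R_2$ is
a basis too. In general, the intervals become the chambers of the
arrangement onto which $\log|t|$ maps the hypersurfaces $f_i=0$.

The only earlier proof we know is the one in \cite{cds}. Its upper bound
uses the series solutions of \cite{sst}, a reduction to the Euler--Jacobi
cone, and a count of cones in the Gale dual. Its lower bound uses toric
residues on a compactification, the resultants in their denominators, and an
induction over bases without broken circuits. That route also yields results
which we do not pursue, such as an upper bound for arbitrary $A$. The proof
below treats all degrees at once. Its outside ingredients are Cauchy's
formula, two forms of Farkas' lemma, and the Euler characteristic of a convex
polyhedron.

Several of the ideas have earlier sources. Bounding the dimension by counting
supports of Laurent series comes from \cite[\S 2]{cds}, and
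Lemma~\ref{support} is a form of the minimal negative support condition of
\cite[\S 3.4]{sst}. Lemma~\ref{count} is a case of Zaslavsky's theorem
\cite{zaslavsky}. Lemma~\ref{duality} and the ordering of chambers by lowest
vertices are standard in linear programming; compare \cite[\S 2]{blpw}.
Gelfond and Khovanskii \cite{gk} replaced residue cycles by signed sums of
compact tori, and tori over the components of the complement of an amoeba are
studied in \cite{fpt,lp}. What we add is the observation that one arrangement
in $\R^d$ controls both the stable solutions and the residues.

In \S 2 we define this arrangement and obtain the upper bound from its
bounded chambers. In \S 3 we compute the residue at each vertex. The lower
bound follows in \S 4.

\section{Laurent series and bounded chambers}

In this section we show that a rational solution is determined, modulo
unstable ones, by $|\chi(A)|$ of its Laurent coefficients. Fix $w\in\R^n$
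whose coordinates are linearly independent over $\Q$, and consider the
affine functions
$$
h_i(p)\ :=\ w_i+\langle a_i,p\rangle\qquad(p\in\R^d,\ i=1,\dots,n).
$$
Let $H_I$ be the set where $h_i=0$ for all $i\in I$. A non-zero integer
relation $M\ell=0$ gives $\sum_i\ell_ih_i=\langle w,\ell\rangle\neq0$. Hence
$H_I$ is empty if $I$ is dependent, and it has codimension $|I|$ otherwise.
For a basis $I$ it is a \emph{vertex} $p_I$, at which $h_j\ne0$ for all
$j\notin I$. For $\sigma\in\{\pm1\}^n$ let
$$
P_\sigma\ :=\ \{p\in\R^d:\ \sigma_ih_i(p)>0\text{ for all }i\}.
$$
The non-empty sets $P_\sigma$ are the \emph{chambers}. We write $\BB$ for the
set of $\sigma$ such that $P_\sigma$ is non-empty and bounded.

\begin{lemma}\label{count}
The set $\BB$ has $|\chi(A)|$ elements.
\end{lemma}

\begin{proof}
A point at which exactly $c$ of the $h_i$ vanish lies in $2^c$ closed
chambers, and in $2^c$ of the sets $H_I$. So the indicator functions of the
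closed chambers have the same sum as those of the $H_I$. Apply the Euler
characteristic with compact supports \cite[\S 3.4]{bs}. It is linear on
indicator functions, and equals $1$ on a polytope, $0$ on an unbounded closed
convex polyhedron containing no line, and $(-1)^e$ on an affine space of
dimension $e$. No chamber contains a line, because the $a_i$ span $\R^d$.
Thus $\#\BB=\sum_{I\ \mathrm{independent}}(-1)^{d-|I|}=(-1)^d\chi(A)$.
\end{proof}

\begin{lemma}\label{duality}
Let $C_\sigma=\{\ell\in\Z^n: M\ell=0,\ \sigma_i\ell_i\ge0\text{ for all }i\}$.
Then $\sigma\in\BB$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $\langle w,\ell\rangle\ge0$ for all $\ell\in C_\sigma$;
\item[(b)] some $\ell\in C_\sigma$ has no zero coordinate.
\end{itemize}
\end{lemma}

\begin{proof}
We use two forms of Farkas' lemma \cite[\S 7.8]{schrijver}. Gordan's theorem
says that finitely many vectors lie in an open half-space through the origin
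if and only if they have no non-trivial relation with non-negative
coefficients. Apply it to the vectors $\sigma_i(a_i,w_i)$ and $(0,1)$ in
$\R^{d+1}$. It shows that $P_\sigma\ne\emptyset$ if and only if $w$ is
positive on all non-zero real $\ell$ with $M\ell=0$ and
$\sigma_i\ell_i\ge0$. This cone is generated by $C_\sigma$, and $w$ vanishes
on no non-zero integer vector, so the condition is (a).

Stiemke's theorem says that finitely many vectors spanning $\R^d$ lie in no
closed half-space through the origin if and only if they have a relation with
all coefficients positive. For the integer vectors $\sigma_ia_i$, it shows
that a non-empty $P_\sigma$ contains no ray if and only if (b) holds.
\end{proof}

Now let $F\in R(\beta,\gamma)$. The second line of (\ref{system}) shows that
$x^\beta F=g(z)/q(z)$ for polynomials $g,q$ in the variables $z_i=y_i/x_i$.
Give $z^k$ the weight $\langle w,k\rangle$ and write $q=q_0(1-q_1)$, where
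$q_0$ is the term of least weight. All terms of $q_1$ have positive weight.
Therefore the Laurent series $gq_0^{-1}\sum_{r\ge0}q_1^r$ converges
absolutely in a neighborhood of
$$
Z_\tau\ :=\ \{(x,y)\in(\C^*)^{2n}:\ |z_i|=e^{-\tau w_i}\text{ for all }i\}
$$
for all large $\tau$. By the third line of (\ref{system}), the resulting
expansion has the form
\begin{equation}\label{expansion}
F\ =\ \sum_{k\in L}c_k(F)\,m_k,\qquad m_k:=x^{-\beta-k}y^k,
\end{equation}
where $L:=\{k\in\Z^n:Mk=-\gamma\}$. Since Laurent expansions on $Z_\tau$ are
unique, $c_k(F)$ is well defined and linear in $F$. By construction,
\begin{equation}\label{below}
\langle w,k\rangle\ \text{ is bounded below on }\
\supp F:=\{k\in L:c_k(F)\ne0\}.
\end{equation}
Let $\nsupp(k)$ be the set of those variables among $x_1,\dots,y_n$ which
have a negative exponent in $m_k$.

\begin{lemma}\label{support}
Suppose that $k\in\supp F$, $k'\in L$ and $\nsupp(k')\subseteq\nsupp(k)$.
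Then $k'\in\supp F$ and $\nsupp(k')=\nsupp(k)$.
\end{lemma}

\begin{proof}
Write $k'-k=u-v$, where $u,v\in\N^n$ have disjoint supports. Then $Mu=Mv$.
Comparing coefficients in
$\partial_x^u\partial_y^vF=\partial_x^v\partial_y^uF$ gives
$$
c_k(F)\,\partial_x^u\partial_y^v\,m_k\ =\
c_{k'}(F)\,\partial_x^v\partial_y^u\,m_{k'}.
$$
On both sides, each exponent is lowered to the smaller of its values in $m_k$
and $m_{k'}$. A derivative kills a Laurent monomial exactly when it lowers
some non-negative exponent below zero. So the left side is non-zero by
hypothesis. The right side is then non-zero too, which gives both claims.
\end{proof}

Since $\beta_i>0$, the set $\nsupp(k)$ contains at least one variable from
each pair $x_i,y_i$. It contains exactly one from each pair if and only if
$k$ lies in one of the pairwise disjoint sets
$$
L_\sigma\ :=\ \{k\in L:\ k_i\ge0\text{ if }\sigma_i=1,\ \
k_i\le-\beta_i\text{ if }\sigma_i=-1\}.
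$$
Note that $L_\sigma+C_\sigma\subseteq L_\sigma$. As $\nsupp$ is constant on
$L_\sigma$, Lemma~\ref{support} shows that
\begin{equation}\label{allornone}
L_\sigma\subseteq\supp F\quad\text{or}\quad L_\sigma\cap\supp F=\emptyset .
\end{equation}
Fix a point $k^0\in L$, which exists because the $a_i$ span $\Z^d$. For
$\sigma\in\BB$, adding to $k^0$ a large multiple of a vector as in
Lemma~\ref{duality}(b) gives a point of $L_\sigma$. Choose one and call it
$k^\sigma$.

\begin{proposition}\label{kernel}
The kernel of the linear map
$$
c\colon R(\beta,\gamma)\to\C^{\BB},\qquad
F\mapsto\bigl(c_{k^\sigma}(F)\bigr)_{\sigma\in\BB},
$$
is $U(\beta,\gamma)$. In particular, $\dim\ScS(\beta,\gamma)\le|\chi(A)|$.
\end{proposition}

\begin{proof}
Call $k\in L$ \emph{$N$-deep} if every non-negative exponent of $m_k$ is at
least $N$. This means that $m_k$ survives $N$ differentiations in every
variable. So $F$ is stable if and only if $\supp F$ contains an $N$-deep
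point for every $N$.

Suppose that $c_{k^\sigma}(F)\ne0$ for some $\sigma\in\BB$, and take $\ell$
as in Lemma~\ref{duality}(b). The point $k^\sigma+N\ell\in L_\sigma$ is
$N$-deep, and it lies in $\supp F$ by (\ref{allornone}). Hence $F$ is stable.

Conversely, let $F$ be stable. Take $N$ larger than all $|\ell_i^*|$ and
$|k^0_i|$, with $\ell^*$ as in (\ref{nocoloop}), and let $k\in\supp F$ be
$N$-deep. Then $\nsupp(k+\ell^*)\subseteq\nsupp(k)$, and equality holds by
Lemma~\ref{support}. If $x_i$ and $y_i$ both belonged to this set, then $k_i$
and $k_i+\ell^*_i$ would both lie strictly between $-\beta_i$ and $0$,
contrary to $|\ell_i^*|\ge\beta_i$. Thus $k\in L_\sigma$ for some $\sigma$,
and $L_\sigma\subseteq\supp F$ by (\ref{allornone}).

It remains to check that $\sigma\in\BB$. For $\ell\in C_\sigma$, all the
points $k+r\ell$ with $r\in\N$ lie in $\supp F$, so (\ref{below}) gives
condition (a) of Lemma~\ref{duality}. Since $\sigma_ik_i\ge N>|k_i^0|$ for
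all $i$, the vector $k-k^0$ gives condition (b). Hence $\sigma\in\BB$ and
$c_{k^\sigma}(F)\ne0$.
\end{proof}

\section{Binomial residues and compact tori}

In this section we find the support of $R_I$ for a fixed basis $I$. A
monomial substitution reduces the computation to residues in one variable.

Let $M_I$ be the matrix with columns $a_i$, $i\in I$, and let $\delta$ be the
sign of $\det M_I$. The homomorphism $\rho\colon(\C^*)^d\to(\C^*)^I$ given by
$s_i=t^{a_i}$ is a covering of degree $|\det M_I|$, and
$\rho^*(ds/s)=\det M_I\cdot dt/t$. The average of $\Phi$ over the fiber
$\rho^{-1}(s)$ is
$$
\Psi(s)\ =\ G(s)\prod_{i\in I}(x_i+y_is_i)^{-\beta_i},
$$
where $G$ is the average of $t^\gamma\prod_{j\notin I}f_j^{-\beta_j}$. Being
invariant under $\ker\rho$, the function $G$ is rational in $(s,x,y)$. It is
regular wherever the fiber contains no zero of any $f_j$ with $j\notin I$.
The cycle $\Gamma_I$ is the preimage of a product of small circles around the
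points $s_i=-x_i/y_i$, so
\begin{equation}\label{pushed}
R_I\ =\ \frac{\delta}{(2\pi\ii)^d}
\int_{|x_i+y_is_i|=\varepsilon_i,\ i\in I}\Psi(s)\,\frac{ds}{s}.
\end{equation}

\begin{lemma}\label{rational}
The binomial residue $R_I$ belongs to $R(\beta,\gamma)$.
\end{lemma}

\begin{proof}
By Cauchy's formula, (\ref{pushed}) is a constant times
$\prod_{i\in I}y_i^{-\beta_i}$ times the value at $s_i=-x_i/y_i$ of
$\bigl(\prod_{i\in I}\partial_{s_i}^{\beta_i-1}\bigr)
\bigl(G/\prod_{i\in I}s_i\bigr)$. This is a rational function of $(x,y)$.

Near a generic point we may keep the cycle in (\ref{residue}) fixed and
differentiate under the integral sign. The operators in the first line of
(\ref{system}) kill $\Phi$, because
$\partial_x^u\partial_y^v\Phi=t^{Mv}\partial_x^{u+v}\Phi$. Those in the
second line kill $\Phi$ by homogeneity. Those in the third line send $\Phi$
to $t_j\partial_{t_j}\Phi$, whose product with $dt/t$ is exact.
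\end{proof}

\begin{proposition}\label{vertex}
The support of $R_I$ is the union of the sets $L_\sigma$ over the $2^d$
chambers $P_\sigma$ which have $p_I$ as a vertex.
\end{proposition}

\begin{proof}
Let $\tau$ be large and $(x,y)\in Z_\tau$. On the compact torus
$\{|t_j|=e^{-\tau p_j},\ j=1,\dots,d\}$ over a point $p\in\R^d$ we have
\begin{equation}\label{modulus}
|y_it^{a_i}/x_i|\ =\ e^{-\tau h_i(p)}.
\end{equation}
For $p\in P_\sigma$, let $T_\sigma$ be the mean value of $\Phi$ on this
torus. By (\ref{modulus}) and the binomial theorem, $f_i^{-\beta_i}$ expands
there in the monomials $x_i^{-\beta_i-k_i}(y_it^{a_i})^{k_i}$. The sum runs
over $k_i\ge0$ if $\sigma_i=1$, and over $k_i\le-\beta_i$ if $\sigma_i=-1$.
Its coefficients are the numbers $\binom{-\beta_i}{r}$, $r\in\N$, none of
which is zero. Multiplying the expansions and taking the constant term in $t$
gives an absolutely convergent series
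\begin{equation}\label{torus}
T_\sigma\ =\ \sum_{k\in L_\sigma}b_k\,m_k,\qquad\text{with all } b_k\ne0,
\end{equation}
whose coefficients do not depend on $p$, $\tau$ or $(x,y)$. Note that
$T_\sigma$ is also the mean value of $\Psi$ on the image of the torus under
$\rho$.

Choose $\eta>0$ so small that no $h_j$ with $j\notin I$ vanishes on the box
$\{p:|h_i(p)|\le\eta,\ i\in I\}$. Its $2^d$ corners lie one in each of the
chambers with vertex $p_I$. By (\ref{modulus}), no $f_j$ with $j\notin I$
vanishes over the box. Hence $(x,y)$ is generic, and $G$ is holomorphic on
the product of the annuli
$$
e^{-\tau\eta}\ \le\ |y_is_i/x_i|\ \le\ e^{\tau\eta}\qquad(i\in I).
$$
Apply Cauchy's theorem to (\ref{pushed}), one variable at a time. It replaces
the small circle around $-x_i/y_i$ by the outer boundary of the annulus,
where $h_i=-\eta$, minus the inner boundary, where $h_i=\eta$. The $2^d$
products of boundary circles are the images of the tori over the corners of
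the box. Therefore, on $Z_\tau$,
$$
R_I\ =\ \delta\sum_{\sigma:\ p_I\in\overline{P_\sigma}}\
\Bigl(\prod_{i\in I}(-\sigma_i)\Bigr)\,T_\sigma .
$$
The sets $L_\sigma$ are disjoint, so no terms cancel. The claim now follows
from (\ref{torus}) and the uniqueness of the expansion (\ref{expansion}).
\end{proof}

\section{The lower bound}

We finish by selecting one residue for each bounded chamber.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a linear function $\lambda$ on $\R^d$ which takes distinct values at
the vertices $p_I$. For $\sigma\in\BB$, let $p_{I(\sigma)}$ be the vertex at
which $\lambda$ attains its unique minimum on the polytope
$\overline{P_\sigma}$.

The basis $I=I(\sigma)$ determines $\sigma$. Indeed, for $j\notin I$ the sign
$\sigma_j$ is that of $h_j(p_I)$. Next, write
$\lambda=\lambda(p_I)+\sum_{i\in I}\lambda_ih_i$. Near $p_I$ the polytope is
given by $\sigma_ih_i\ge0$ for $i\in I$, so the uniqueness of the minimum
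forces $\sigma_i\lambda_i>0$ for these $i$.

We may therefore order $\BB$ totally by the values $\lambda(p_{I(\sigma)})$.
The point $p_{I(\sigma)}$ is a vertex of $P_\sigma$. It is not a vertex of
$P_{\sigma'}$ for $\sigma'>\sigma$, because $\lambda$ is strictly larger on
all of $\overline{P_{\sigma'}}$. By Proposition~\ref{vertex}, the matrix
$$
\bigl(c_{k^{\sigma'}}(R_{I(\sigma)})\bigr)_{\sigma,\sigma'\in\BB}
$$
is triangular with non-zero diagonal entries. So $c$ maps the residues
$R_{I(\sigma)}$, $\sigma\in\BB$, to a basis of $\C^\BB$. By
Proposition~\ref{kernel} their classes form a basis of $\ScS(\beta,\gamma)$,
and by Lemma~\ref{count} there are $|\chi(A)|$ of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs}
M.~Beck and R.~Sanyal, \emph{Combinatorial Reciprocity Theorems},
Graduate Studies in Mathematics 195, Amer. Math. Soc., 2018.

\bibitem{blpw}
T.~Braden, A.~Licata, N.~Proudfoot and B.~Webster,
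Gale duality and Koszul duality,
\emph{Adv. Math.} \textbf{225} (2010), 2002--2049.

\bibitem{cds}
E.~Cattani, A.~Dickenstein and B.~Sturmfels, Binomial residues,
\emph{Ann. Inst. Fourier} \textbf{52} (2002), 687--708; arXiv:math/0003178.

\bibitem{fpt}
M.~Forsberg, M.~Passare and A.~Tsikh,
Laurent determinants and arrangements of hyperplane amoebas,
\emph{Adv. Math.} \textbf{151} (2000), 45--70.

\bibitem{gkz}
I.~M.~Gel'fand, A.~V.~Zelevinsky and M.~M.~Kapranov,
Hypergeometric functions and toral manifolds,
\emph{Funct. Anal. Appl.} \textbf{23} (1989), 94--106.

\bibitem{gk}
O.~A.~Gelfond and A.~G.~Khovanskii,
Toric geometry and Grothendieck residues,
\emph{Mosc. Math. J.} \textbf{2} (2002), 99--112.

\bibitem{lp}
A.~Lushin and D.~Pochekutov,
Toric cycles in the complement of a complex curve in $(\C^\times)^2$,
arXiv:1707.05704.

\bibitem{sst}
M.~Saito, B.~Sturmfels and N.~Takayama,
\emph{Gr\"obner Deformations of Hypergeometric Differential Equations},
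Algorithms and Computation in Mathematics 6, Springer, 2000.

\bibitem{schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{zaslavsky}
T.~Zaslavsky, Facing up to arrangements: face-count formulas for partitions
of space by hyperplanes, \emph{Mem. Amer. Math. Soc.} \textbf{1} (1975),
no.~154.

\end{thebibliography}

\end{document}
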